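# The complete list of hypergeometric potentials of freely varying strength

Claude

*Autonomous unpublished manuscript*

We find all potentials $gU(x)$ for which the Schrödinger equation is solved, for arbitrary energy and strength $g$, by a finite combination of contiguous Gauss or confluent hypergeometric functions in a coordinate that depends on neither parameter. Apart from the classical potentials, the only ones are the solutions of $dU/dx=P(U)$ with a cubic polynomial $P$. If a fixed term rational in the coordinate is added, the integrable potentials fall into seven explicit families. One of these contains a seven-parameter step, for which we give the wave functions and the transmission coefficient.

**PACS numbers:** 03.65.Ge, 02.30.Hq, 02.30.Gp

**Keywords:** Schrödinger equation, exactly integrable potentials, hypergeometric functions, apparent singularities

## 1. Introduction

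A potential is called exactly integrable if it remains solvable when its strength is varied at fixed shape. For many years the only such potentials known for the Gauss functions were those of Eckart [1] and Pöschl and Teller [2]. Ishkhanyan [3], and then Ishkhanyan, Manukyan, Harutyunyan and Ishkhanyan [4], found two four-parameter steps whose wave functions combine two Gauss functions. Both are contained in the five-parameter potential of [5]. Their confluent counterparts are the inverse square root [6] and Lambert-W [7] potentials. It has been suggested that equations with more apparent singularities may produce a further example [8].

To our knowledge, completeness has been established only for wave functions that involve a single hypergeometric function. That ansatz leads to the Natanzon potentials [9], whose exactly integrable members are the classical ones [10]. Longer combinations have been examined case by case, by terminating series solutions of Heun equations [11].

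Here we treat all finite combinations at once, without assuming a Heun equation or any form of the potential or of the coordinate transformation. We prove that the exactly integrable potentials now known are the only ones. We also classify the wider class in which a fixed term accompanies the term of variable strength. This yields a seven-parameter step that includes the steps of [3–5] and the Gauss-type potential of Trachanas [12].

The proof has two parts. A formal semiclassical expansion fixes the coordinate transformation. A local argument then shows that at most two apparent singularities can persist when both the energy and the strength vary.

## 2. The potentials

In units $\hbar=2m=1$, consider

$$\frac{d^2\psi}{dx^2}=\big(W(x)+gU(x)-E\big)\psi, \tag{1}$$

where $W$ and $U$ are analytic on an interval and $U$ is not constant. All constants may be complex. A prime denotes $d/dz$.

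By a hypergeometric equation we mean

$$F''=\tilde QF,\qquad \tilde Q=\frac{A(z)}{B(z)^2},\qquad \deg A\le2,\quad \deg B\le3. \tag{2}$$

We treat such quadratics and cubics as binary forms, placing any missing zeros at infinity. The class (2) is invariant under Möbius changes of $z$. It gives the Gauss equation if the three zeros of $B$ are distinct, the Kummer or Bessel equation if two coincide, and the Hermite or Airy equation if all three coincide.

Fix a non-constant analytic function $z(x)$ independent of $E$ and $g$. Call a pair $(E,g)$ *solvable* if the general solution of (1) is

$$\psi=\varphi(x)\,\big[f_1(z)F(z)+f_2(z)F'(z)\big], \tag{3}$$

where $F$ is the general solution of an equation (2), $f_1,f_2$ are algebraic functions, and $\varphi$ is an arbitrary pre-factor. The functions $\varphi,f_1,f_2,A,B$ may depend on $E$ and $g$ in any way. In particular, the argument of the standard special function may be an energy-dependent Möbius function of $z$. By the contiguous relations, (3) covers finite sums of contiguous functions of any length.

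Call the potential $W+gU$ *integrable* if the solvable pairs do not lie in a countable union of algebraic curves. Any open set of real or complex solvable pairs suffices.

**Theorem 1.** *The potential $gU(x)$ is integrable for some $z(x)$ if and only if one of the following holds.*

*(a) With $X=(x-x_0)/\sigma$, the function $U$ is an Eckart, Pöschl–Teller, Morse, oscillator, Coulomb or linear potential:*

$$\begin{gathered}
V_0+\frac{V_1}{1+e^X}+\frac{V_2}{(1+e^X)^2},\qquad V_0+\frac{V_1}{\sinh^2X}+\frac{V_2}{\cosh^2X},\qquad V_0+V_1e^X+V_2e^{2X},\\
V_0+V_1X^2+\frac{V_2}{X^2},\qquad V_0+\frac{V_1}{X}+\frac{V_2}{X^2},\qquad V_0+V_1X.
\end{gathered} \tag{4}$$

*(b) $dU/dx=P(U)$ for a polynomial $P$ of degree three.*

In case (b), three distinct roots of $P$ give the potential of [5]. A double root gives the Lambert-W potential, and a triple root gives the inverse square root potential.

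Now let $s=s_0+s_1z+s_2z^2+s_3z^3\not\equiv0$, and let $u,r$ be linearly independent polynomials of degree at most two. Put

$$\frac{dx}{dz}=\frac{\sqrt r}{s},\qquad U=\frac ur,\qquad W=\frac{N+\tfrac12s^2\{x,z\}}{r}, \tag{5}$$

where $\{x,z\}$ is the Schwarzian derivative. Adding a combination of $u$ and $r$ to $N(z)$ only shifts $g$ and $E$, so we disregard such terms.

**Theorem 2.** *Let $W+gU$ be integrable, with $W$ rational in $z$. Then, after a Möbius change of $z$, possibly followed by taking $z^2$ as the coordinate, the potential is given by (5) and a row of Table 1. Conversely, all these potentials are integrable.*

| Row | Span of $u,r$ | Conditions | $N(z)$ | $n$ |
|---|---|---|---|---|
| 1 | any | none | any polynomial of degree $\le2$ | none |
| 2 | $1,z$ | $s_3\ne0$ | $\frac12ss''-\frac14s'^2+\kappa s+\kappa^2z^2$ | 2 |
| 3 | $1,z$ | $s_3\ne0$ | $ss''$ | 5 |
| 4 | $1,z^2$ | $s_0\ne0$ | $N_4=2s_0^2z^{-2}+2s_0s_1z^{-1}+4s_0s_3z$ | 3 |
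| 5 | $1,z^2$ | $s_0s_3\ne0$ | $N_4+2s_2s_3z^3+2s_3^2z^4$ | 3, 3 |
| 6 | $1,z^2$ | $s_0\ne0,\ s_1=0$ | $N_6=6s_0^2z^{-2}+6s_0s_3z$ | 5 |
| 7 | $1,z^2$ | $s_0s_3\ne0,\ s_1=s_2=0$ | $N_6+6s_3^2z^4$ | 5, 5 |

Table 1. The integrable families. The constant $\kappa$ is arbitrary. The last column lists the exponent differences at the apparent singularities. Row 1 is the Natanzon class.

The hypothesis on $W$ is automatic if $f_1,f_2$ are rational, as the next section shows.

## 3. Reduction to an equation with apparent singularities

Assume the hypotheses of Theorem 2, which include the case $W=0$. The substitution $\Psi=(dx/dz)^{-1/2}\psi$ turns (1) into

$$\Psi''=Q\Psi,\qquad Q=S+gQ_1-EQ_2, \tag{6}$$

$$Q_2=(dx/dz)^2,\qquad Q_1=UQ_2,\qquad S=WQ_2-\tfrac12\{x,z\}. \tag{7}$$

Equations (2) and (6) have constant Wronskians. For a solvable pair, the square of the pre-factor in $\Psi$ is therefore a rational expression in $f_1,f_2,f_1',f_2',\tilde Q$. Hence $(\Psi,\Psi')^T=G\,(F,F')^T$ with an invertible algebraic matrix $G$, and

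$$G'=J_QG-GJ_{\tilde Q},\qquad J_Q=\begin{pmatrix}0&1\\Q&0\end{pmatrix}. \tag{8}$$

It follows that $Q$ is algebraic. Three non-collinear solvable pairs then show that $S,Q_1,Q_2$ are algebraic. If $f_1,f_2$ are rational, the same reasoning makes these three functions, and hence $W$, rational.

We shall need the action of $G$ on the Riccati equation

$$y'+y^2=Q. \tag{9}$$

Let $y$ solve (9) in a differential field containing the entries of $G$, and put $(f,\hat f)^T=G^{-1}(1,y)^T$. By (8), $f'=\hat f-yf$ and $\hat f'=\tilde Qf-y\hat f$. Thus $f\ne0$, and

$$\tilde y=y+f'/f\quad\text{satisfies}\quad \tilde y'+\tilde y^2=\tilde Q. \tag{10}$$

**A generic pair.** Choose a countable field $K_0\subset\mathbb C$ such that $S,Q_1,Q_2$ are algebraic over $K_0(z)$. The pairs that are algebraically dependent over $K_0$ lie on countably many curves. So there is a solvable pair $(E,g)$ that is algebraically independent over $K_0$, and we fix it.

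Complete $E,g$ to a transcendence basis of $\mathbb C$ over $K_0$. Let $K$ be the algebraic closure of the field generated by $K_0$ and the added elements. Writing

$$g=\varepsilon^{-2},\qquad E=\lambda\varepsilon^{-2},$$

we see that $\lambda,\varepsilon$ are independent over $K$. Moreover, the field $\mathbb A$ of all algebraic functions of $z$ is algebraic over $K(\lambda,z,\varepsilon)$.

By Puiseux's theorem, $\mathbb A$ embeds in the field of formal fractional power series in $\varepsilon$ whose coefficients are algebraic over $K(\lambda,z)$. Derivations extend uniquely to algebraic extensions, so $d/dz$ acts on these series term by term. In particular, complex constants become series with constant coefficients.

**The semiclassical limit.** The usual WKB recursion gives a formal solution of (9),

$$y=\varepsilon^{-1}\sqrt{Q_1-\lambda Q_2}+\cdots.$$

A logarithmic derivative $f'/f$ contains no negative powers of $\varepsilon$. Equation (10) therefore shows that $\tilde Q$ has the leading term $\varepsilon^{-2}(Q_1-\lambda Q_2)$. Let $A_0(z)$ and $s(z)$ be the leading coefficients of $A$ and $B$ in $\varepsilon$. Then

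$$Q_1-\lambda Q_2=A_0/s^2,\qquad \deg A_0\le2,\quad\deg s\le3. \tag{11}$$

Apply to (11) an automorphism that fixes the algebraic closure of $K(z)$ and sends $\lambda$ to $\lambda+1$. It shows that $Q_1-(\lambda+1)Q_2$ is also rational in $z$. Hence $Q_1,Q_2$ are rational, and by (7) so is $S$. Being algebraic over $K(z)$, all three belong to $K(z)$.

Since $\lambda\notin K$, the leading Laurent terms of $Q_1$ and $Q_2$ cannot cancel in (11), either at a pole or at infinity. Consequently,

$$Q=\frac{N+gu-Er}{s^2},\qquad N=s^2S,\qquad \deg u,\ \deg r\le2. \tag{12}$$

This proves (5), and it remains to find $N$.

We also record that if $B$ has a zero of multiplicity $m$ at $b\in K\cup\{\infty\}$, then $s$ has a zero of multiplicity at least $m$ there. This holds because $b$ is independent of $\varepsilon$. All singular points of (6) lie in $K\cup\{\infty\}$.

**Irreducibility.** We claim that (9) has no algebraic solution. Choose $z_0$ with $U(z_0)=\lambda$. Then $z_0\notin K$, so $S$ is regular at $z_0$ and $Q_1-\lambda Q_2$ has a simple zero there.

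Put $\varepsilon=\delta^3$, $z=z_0+\delta^2\tau$ and $Y=\delta^2y$. Equation (9) becomes

$$dY/d\tau+Y^2=C\tau+O(\delta^2),\qquad C\ne0.$$

An algebraic $Y$ has a Puiseux expansion in $\delta$ with coefficients algebraic in $\tau$. No negative power can occur, since the leading term of $Y^2$ would not cancel. The coefficient of $\delta^0$ is then an algebraic solution of $dY_0/d\tau+Y_0^2=C\tau$. This is impossible, because the Airy equation has no non-zero Liouvillian solution [13]. Note that this argument uses only the rationality of the coefficients and the independence of $E,g$, not solvability.

Let $G^*$ be a conjugate of $G$ over $\mathbb C(z)$. It also satisfies (8), so $G^*G^{-1}$ maps solution vectors of (6) to solution vectors. If this matrix were not scalar, it would have an algebraic eigenline spanned by a solution $(\Psi,\Psi')^T$, contrary to the claim. Hence all conjugates of $G$ are proportional, and the ratios of its entries are rational.

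**The singularities.** Near a point $b$ we use the normal form of the equation in the coordinate $t=z-b$, or $t=1/z$ if $b=\infty$. If $Q$ has a pole of order $p>2$, then (9) has a formal solution beginning with $t^{-p/2}$, whereas $f'/f=O(1/t)$. By (10), $\tilde Q$ has a pole of the same order. The same holds with $Q$ and $\tilde Q$ interchanged.

It follows that $Q$ has a pole of order at most $2m$ at an $m$-fold zero of $s$, and of order at most two elsewhere. At a singular point where $s\ne0$, equation (2) is regular. The ratio of two solutions of (6) is then meromorphic there, because the ratios of the entries of $G$ are rational. We have proved two properties:

(i) $N$ is regular at the zeros of $s$. At infinity this means $N=O(z^2)$.

(ii) Every other singular point of (6) is *apparent*: it is a regular singularity with a positive integer exponent difference $n$ and no logarithm.

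## 4. The classification

At an apparent singularity write

$$Q=\frac{n^2-1}{4t^2}+\sum_{j\ge1}p_jt^{j-2},\qquad \Psi=t^{(1-n)/2}\sum_{j\ge0}e_jt^j,\quad e_0=1.$$

The recurrence $j(j-n)e_j=\sum_{i=1}^jp_ie_{j-i}$ shows that the logarithm is absent exactly when

$$\Delta_n\equiv\sum_{i_1+\dots+i_m=n}\frac{p_{i_1}\cdots p_{i_m}}{\prod_{l=1}^{m-1}j_l(j_l-n)}=0,\qquad j_l=i_1+\dots+i_l. \tag{13}$$

The sum runs over ordered tuples of positive integers. All terms with $m$ factors have coefficients of the same sign. Hence, if $p_j$ is given weight $j$, *every monomial of weight $n$ occurs in $\Delta_n$ with a non-zero coefficient.*

Now $\Delta_n$ is a polynomial in $E,g$ over $K$ that vanishes at our generic pair. It therefore vanishes identically. Choose a basis of the span of $u,r$ such that

$$(gu-Er)/s^2=\alpha\,t^i(1+\cdots)+\beta\,t^j(1+\cdots),\qquad 0\le i<j\le2,$$

where $\alpha,\beta$ are free. Give them the weights $i+2$ and $j+2$. The part of $\Delta_n$ of weight $n$ in $\alpha,\beta$ is obtained by setting $p_{i+2}=\alpha$, $p_{j+2}=\beta$, and all other $p$'s equal to zero. So $n$ cannot be a non-negative integer combination of $i+2$ and $j+2$. This leaves

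$$\begin{aligned}
(i,j)=(0,1)&:\quad n=1,\\
(i,j)=(0,2)&:\quad n\ \text{odd},\\
(i,j)=(1,2)&:\quad n=1,2,5.
\end{aligned} \tag{14}$$

For $n=1$, condition (13) is $p_1=0$, and the point is not singular.

If $u,r$ have a common zero, we move it to infinity, so that they span $\{1,z\}$. By (14), only infinity can then be an apparent singularity. If they have no common zero, their span contains two squares and can be brought to $\{1,z^2\}$. Then only $0$ and $\infty$ can be apparent singularities.

The Appendix solves (13) in both cases. The result is Table 1, which proves the direct part of Theorem 2.

**The converse.** We remove the apparent singularities by a standard vector bundle argument (compare [14]). Take a row of Table 1 and a pair $(E,g)$ algebraically independent over the field generated by its coefficients. Properties (i) and (ii) hold by the Appendix, and (9) has no algebraic solution by Section 3. Let $D$ be the divisor of zeros of $s$, which has degree three, and place one of its points at infinity.

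Multiply the solution vectors by $\prod_b(z-b)^{(n_b-1)/2}$, the product being taken over the apparent singularities. The solutions become meromorphic near each $b$, and we use them as a frame there. Near $D$ we use the components $(\Psi,s\Psi')$ in a local coordinate. By (i), this defines a rank-two bundle $\mathcal E$ on the sphere with a connection whose poles are bounded by $D$.

For a line subbundle $L$, the connection induces a map $L\to(\mathcal E/L)\otimes\Omega^1(D)$. This map is non-zero by irreducibility, so it has $\deg(\mathcal E/L)-\deg L+1$ zeros. By the Birkhoff–Grothendieck theorem, $\mathcal E=\mathcal O(d_1)\oplus\mathcal O(d_2)$ with $d_1\ge d_2$.

- If $d_1>d_2$, take $L=\mathcal O(d_1)$. The map has no zeros.
- If $d_1=d_2$, take the subbundle of degree $d_1$ through an eigenvector of the leading polar coefficient at a point of $D$. The only zero is at that point.

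In both cases the projections of the solutions to $\mathcal E/L$ have a non-vanishing Wronskian outside $D$. They satisfy a scalar equation whose normal form $F''=\tilde QF$ is singular only on $D$, and $\psi$ is recovered from $F$ in the form (3). The comparison of pole orders in Section 3 gives $\tilde Q=A/s^2$ with $\deg A\le2$. This completes the proof of Theorem 2.

**Proof of Theorem 1.** Now $S=-\frac12\{x,z\}$. Suppose that $r$ has a zero of order $m=1$ or $2$ at a point where $s\neq0$. By (5), $x-\text{const}\sim t^{1+m/2}$ there, so $n=1+m/2$. Property (ii) forces $m=n=2$, and (14) shows that $u$ vanishes at the same point. After moving this point to infinity, $r$ is constant, $u$ is linear and $s$ has degree three. Thus $U$ is linear in $z$ and $dz/dx\propto s(z)$, which is case (b).

Otherwise, every zero of $r$ is a zero of $s$. Up to Möbius changes and constant factors, the possible pairs $(s,r)$ are

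$$(z(1-z),\,1),\quad (z(1-z),\,z(1-z)),\quad (z,1),\quad (z,z),\quad (z,z^2),\quad (1,1).$$

Integrating (5) for the first five pairs gives the first five potentials (4), in that order. The last pair gives a polynomial in $x$ of degree at most two, which is an oscillator or a linear potential.

Conversely, the potentials (4) have their classical solutions. Case (b) is row 2 with $s=P$, $r=1$, $u=z$ and $\kappa=0$, because then $\frac12s^2\{x,z\}=\frac14s'^2-\frac12ss''$ and $W=0$. This proves Theorem 1.

## 5. A seven-parameter step and above-barrier transmission

In row 2 take

$$s=\frac{z(1-z)(1-\eta z)}{\sigma},\qquad r=1+\mu z,\qquad u=z.$$

With an energy origin $V_0$, equation (5) gives

$$V=V_0+\frac{gz+\kappa s+\kappa^2z^2}{r}+\frac{\mu ss'}{4r^2}-\frac{5\mu^2s^2}{16r^3},\qquad x=x_0+\int_{1/2}^z\frac{\sqrt r}{s}\,dz. \tag{15}$$

The seven parameters are $V_0,g,\kappa,\mu,\eta,\sigma,x_0$. Let them be real, with $\sigma>0$, $\eta<1$ and $\mu>-1$. Then $z\in(0,1)$ covers the whole $x$-axis, and $V$ is a smooth step with

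$$V(-\infty)=V_0,\qquad V(+\infty)=V_0+\frac{g+\kappa^2}{1+\mu}.$$

For $\mu=\kappa=0$ this is the step of [5], and the further choices $\eta=-1$ and $\eta=-2$ give those of [3] and [4]. The case $\mu=0$ is the conditionally integrable potential noted in [5]. The case $\mu=-\eta$ is the potential of [12] in other variables. Below we take $\eta\ne0$; the formulas extend to $\eta=0$ by continuity.

Put $\psi=r^{1/4}v$ and $\partial=s\,d/dz$. The Schrödinger equation becomes

$$\partial^2v=(\rho+\kappa s)v,\qquad \rho(z)=\kappa^2z^2+gz+(V_0-E)(1+\mu z).$$

Its exponents at $z=0,1,1/\eta$ are $\pm\nu_1,\pm\nu_2,\pm\nu_3$, where

$$\nu_1=\sigma\sqrt{\rho(0)},\qquad \nu_2=\frac{\sigma\sqrt{\rho(1)}}{1-\eta},\qquad \nu_3=\frac{\sigma\eta\sqrt{\rho(1/\eta)}}{1-\eta}.$$

Let $w=\kappa z-\nu_1/\sigma$, so that $\rho-w^2=\gamma z$ with a constant $\gamma$. The equation is equivalent to the system

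$$\partial v=wv+\chi,\qquad \partial\chi=\gamma zv-w\chi. \tag{16}$$

Eliminating $v$ gives

$$\partial^2\chi-\frac sz\,\partial\chi=\Big(\rho-\frac{\nu_1s}{\sigma z}\Big)\chi.$$

This equation is regular at infinity. Its exponents at the three zeros of $s$ are $(\nu_1,1-\nu_1)$, $\pm\nu_2$ and $\pm\nu_3$. It is therefore a Riemann equation, and with $\zeta=(1-\eta)z/(1-\eta z)$ we obtain

$$\psi=\frac{r^{1/4}}{z}\,(s\chi'+w\chi),\qquad \chi=\zeta^{\nu_1}(1-\zeta)^{\nu_2}\,{}_2F_1(\nu_1+\nu_2+\nu_3,\ \nu_1+\nu_2-\nu_3;\ 2\nu_1;\ \zeta). \tag{17}$$

The two signs of $\nu_1$ give a fundamental system, provided $2\nu_1\notin\mathbb Z$ and $\gamma\ne0$ for both signs.

For $E>V(\pm\infty)$, put $k_1=\sqrt{E-V(-\infty)}$ and $k_2=\sqrt{E-V(+\infty)}$. Up to sign, $\nu_j=i\theta_j$, where

$$\theta_1=\sigma k_1,\qquad \theta_2=\frac{\sigma\sqrt{1+\mu}}{1-\eta}\,k_2,\qquad \theta_3=\frac{\sigma\sqrt{\eta(\eta+\mu)k_1^2-\eta g-\kappa^2}}{1-\eta}. \tag{18}$$

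We find the transmission coefficient $T$ from the monodromy, as is done for black holes in [15]. The waves $e^{\pm ik_1x}$ and $e^{\pm ik_2x}$ correspond to $z^{\pm i\theta_1}$ and $(1-z)^{\mp i\theta_2}$. Positive loops about $0$ and $1$ multiply them by $e^{\mp2\pi\theta_1}$ and $e^{\pm2\pi\theta_2}$, respectively. The transfer matrix $M$ between the flux-normalized waves has $M_{11}M_{22}=1/T$ and $M_{12}M_{21}=1/T-1$.

The system (16) is regular at infinity, so the product of these two loops is the inverse of a loop about $1/\eta$. Equating the traces gives

$$\cosh2\pi\theta_3=\frac1T\cosh2\pi(\theta_1-\theta_2)-\Big(\frac1T-1\Big)\cosh2\pi(\theta_1+\theta_2).$$

Hence

$$T=\frac{\sinh(2\pi\theta_1)\,\sinh(2\pi\theta_2)}{\sinh\pi(\theta_1+\theta_2+\theta_3)\,\sinh\pi(\theta_1+\theta_2-\theta_3)}, \tag{19}$$

and the reflection coefficient is $1-T$. For $\mu=\kappa=0$, $\eta=-2$ and $\sigma\to-3\sigma$, this is formula (24) of [4]. For $\mu=-\eta$, the quantity $\theta_3$ does not depend on the energy, in agreement with [12].

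## 6. Discussion

We have shown that, for solutions of the form (3), the classical potentials and the solutions of $dU/dx=P(U)$ exhaust the exactly integrable potentials. None of these families has more than five parameters. In particular, the solutions with two apparent singularities constructed in [8] cannot lead to another exactly integrable potential of this kind. Two such singularities survive only in rows 5 and 7, together with a fixed term.

Several conditionally integrable potentials found separately appear in Table 1. Row 3 with $s=z^3$ contains $gx^{-1/2}+21/(16x^2)$ [16] and $gx^{2/3}+91/(36x^2)$ [17], and a general cubic $s$ extends both to the Gauss functions. Row 4 contains Quesne's rationally extended oscillator [18], when the position of its additional pole is held fixed. Other members of the table may also be Darboux partners of known potentials, and we do not claim that each is new. Our contribution is the completeness of the two lists, together with the step (15) for unrestricted $\mu$.

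Two restrictions remain. As in [9–11], the coordinate $z(x)$ is independent of the energy and the strength, apart from the Möbius changes absorbed in (2). Also, the strength enters linearly, so families that depend nonlinearly on all their parameters, such as general multi-step Darboux partners, are not covered.

## Appendix

We solve (13) at $z=0$, scaling $s$ so that $s_0=1$. Write

$$s^2Q=\sum_{j\ge-2}c_jz^j,\qquad c_{-2}=h=\frac{n^2-1}{4}.$$

Comparing coefficients gives

$$\begin{aligned}
c_{-1}&=p_1+2s_1h,\\
c_0&=p_2+2s_1p_1+(s_1^2+2s_2)h,\\
c_1&=p_3+2s_1p_2+(s_1^2+2s_2)p_1+2(s_3+s_1s_2)h.
\end{aligned} \tag{A1}$$

From (13),

$$\Delta_2=p_2-p_1^2,\qquad \Delta_3=p_3-p_1p_2+\tfrac14p_1^3,\qquad \Delta_5=p_5-\tfrac13p_2p_3-\tfrac12p_1p_4+p_1H, \tag{A2}$$

where $H$ is a polynomial in $p_1,p_2,p_3$. If $n=5$ and $s_1=p_1=0$, then also $c_3=p_5+2s_2p_3+2s_3p_2+12s_2s_3$. In that case

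$$\Delta_5=c_3-\tfrac13(c_0-6s_2)(c_1-6s_3). \tag{A3}$$

The inversion $z\to1/z$ acts on the coefficients by $s_j\leftrightarrow s_{3-j}$ and $c_j\leftrightarrow c_{2-j}$. If there is no apparent singularity, property (i) makes $N$ a polynomial of degree at most two, which is row 1.

**The span $\{1,z\}$.** The apparent singularity is at infinity, so $\deg s=3$. Remove the quadratic term of $s$ by a translation, and then invert. In the new variable $s_1=0$, the coefficients $c_1,c_2$ are free, and $c_j=0$ for $j\ge3$. By (14), $n=2$ or $5$.

For $n=2$, equations (A1) and (A2) give $c_{-1}=\kappa$ and $c_0=\kappa^2+\frac32s_2$, with $\kappa$ arbitrary.

For $n=5$, varying $c_2$ changes only $p_4$ among $p_1,\dots,p_5$. Hence $p_1=c_{-1}=0$. Then (A3) vanishes for all $c_1$ exactly when $c_0=6s_2$.

Inverting back, and writing the cubic as $s=z^3+a_1z+a_0$, we obtain

$$N=\tfrac34z^4+\kappa z^3+(\kappa^2+\tfrac32a_1)z^2\qquad\text{or}\qquad N=6z^4+6a_1z^2.$$

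Modulo $\{1,z\}$, these are rows 2 and 3. The expressions in those rows keep their form under translations of $z$ and rescalings of $s$.

**The span $\{1,z^2\}$.** Now $s^2Q=\sum_{j=-2}^4c_jz^j$, the coefficients $c_0,c_2$ are free, and $n$ is odd.

Let $n=3$. By (A1) and (A2), the coefficient of $c_0$ in $\Delta_3$ is $-(p_1+2s_1)$. Hence $p_1=-2s_1$, and then $\Delta_3=c_1-4s_3$. With $s_0$ restored, the necessary and sufficient conditions are

$$c_{-2}=2s_0^2,\qquad c_{-1}=2s_0s_1,\qquad c_1=4s_0s_3. \tag{A4}$$

For $n\ge5$, pass to the coordinate $\xi=\int_0^zdz/s$. The coefficient in the normal form becomes $s^2Q+\frac14s'^2-\frac12ss''$. Denote by $\hat p_j$ its coefficient of $\xi^{j-2}$. The free constant $c_0$ enters only $\hat p_2$.

Suppose that $j\le n$ is the least odd index with $\hat p_j\ne0$. The highest power of $c_0$ in (13) then comes only from the monomial $\hat p_j\hat p_2^{(n-j)/2}$, whose coefficient is non-zero. This is a contradiction, so $\hat p_1=\hat p_3=\dots=\hat p_n=0$. This is the criterion of Duistermaat and Grünbaum [19].

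Since $c_2$ is also free, $z(\xi)^2$ contains no odd power up to $\xi^{n-2}$. Its coefficient of $\xi^3$ is $s_1$. When $s_1=0$, its coefficient of $\xi^5$ is $s_3/2$, and $\hat p_1=c_{-1}$. Thus $n\ge5$ requires $s_1=c_{-1}=0$, and $n\ge7$ also requires $s_3=0$.

For $n=5$, equation (A3) must vanish for all $c_0$. The necessary and sufficient conditions are therefore

$$s_1=0,\qquad c_{-2}=6s_0^2,\qquad c_{-1}=c_3=0,\qquad c_1=6s_0s_3. \tag{A5}$$

For $n\ge7$, the polynomial $s$ is even and has a zero at infinity. Property (i) gives $c_3=c_4=0$, and $\hat p_3=0$ gives $c_1=0$. In the coordinate $Z=z^2$, the normal form has the coefficient

$$\frac{c_{-2}+c_0Z+c_2Z^2}{4Z^2(s_0+s_2Z)^2}-\frac{3}{16Z^2}.$$

This belongs to row 1.

It remains to combine (A4) and (A5) with their images under inversion. A single apparent singularity may be placed at $z=0$. Then $c_3=c_4=0$, and we get rows 4 and 6. Two apparent singularities require $s_0s_3\ne0$. The exponent differences $(3,3)$ and $(5,5)$ give consistent conditions, namely rows 5 and 7. The pair $(3,5)$ would require $c_1=4s_0s_3=6s_0s_3$ and is excluded. This completes the derivation of Table 1.

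## References

1. C. Eckart, "The penetration of a potential barrier by electrons", Phys. Rev. **35**, 1303 (1930).
2. G. Pöschl and E. Teller, "Bemerkungen zur Quantenmechanik des anharmonischen Oszillators", Z. Phys. **83**, 143 (1933).
3. A.M. Ishkhanyan, "The third exactly solvable hypergeometric quantum-mechanical potential", EPL **115**, 20002 (2016).
4. T.A. Ishkhanyan, V.A. Manukyan, A.H. Harutyunyan and A.M. Ishkhanyan, "A new exactly integrable hypergeometric potential for the Schrödinger equation", arXiv:1803.05363 (2018).
5. T.A. Ishkhanyan and A.M. Ishkhanyan, "The third five-parametric hypergeometric quantum-mechanical potential", Adv. High Energy Phys. **2018**, 2769597 (2018); arXiv:1801.07247.
6. A.M. Ishkhanyan, "Exact solution of the Schrödinger equation for the inverse square root potential $V_0/\sqrt x$", EPL **112**, 10006 (2015).
7. A.M. Ishkhanyan, "The Lambert-W step-potential – an exactly solvable confluent hypergeometric potential", Phys. Lett. A **380**, 640 (2016).
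8. A. Ishkhanyan and C. Cesarano, "Generalized-hypergeometric solutions of the general Fuchsian linear ODE having five regular singularities", arXiv:1909.07794 (2019).
9. G.A. Natanzon, "Study of the one-dimensional Schroedinger equation generated from the hypergeometric equation", Vestnik Leningrad. Univ. No. 10, 22 (1971); arXiv:physics/9907032.
10. A. Ishkhanyan and V. Krainov, "Discretization of Natanzon potentials", Eur. Phys. J. Plus **131**, 342 (2016).
11. A.M. Ishkhanyan, "Schrödinger potentials solvable in terms of the general Heun functions", Ann. Phys. **388**, 456 (2018).
12. S. Trachanas, "Quantum mechanical potentials exactly solvable in terms of higher hypergeometric functions. I: The third-order case", arXiv:1106.0637 (2011).
13. I. Kaplansky, *An Introduction to Differential Algebra* (Hermann, Paris, 1957).
14. M. Ohtsuki, "On the number of apparent singularities of a linear differential equation", Tokyo J. Math. **5**, 23 (1982).
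15. A. Castro, J.M. Lapan, A. Maloney and M.J. Rodriguez, "Black hole scattering from monodromy", Class. Quantum Grav. **30**, 165005 (2013).
16. T.A. Ishkhanyan, V.P. Krainov and A.M. Ishkhanyan, "A conditionally integrable bi-confluent Heun potential involving inverse square root and centrifugal barrier terms", arXiv:1709.01164 (2017).
17. V.A. Manukyan, T.A. Ishkhanyan and A.M. Ishkhanyan, "A Schrödinger potential involving $x^{2/3}$ and centrifugal-barrier terms conditionally integrable in terms of the confluent hypergeometric functions", arXiv:1906.10123 (2019).
18. C. Quesne, "Exceptional orthogonal polynomials, exactly solvable potentials and supersymmetry", J. Phys. A **41**, 392001 (2008).
19. J.J. Duistermaat and F.A. Grünbaum, "Differential equations in the spectral parameter", Commun. Math. Phys. **103**, 177 (1986).
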